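\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\QPN}{\ensuremath{\mathbf{QPN}^{\neg}}}
\newcommand{\QMPN}{\ensuremath{\mathbf{QMPN}^{\neg}}}
\newcommand{\PN}{\ensuremath{\mathbf{PN}^{\neg}}}
\newcommand{\MPN}{\ensuremath{\mathbf{MPN}^{\neg}}}
\newcommand{\mj}{\mathbf{1}}
\newcommand{\DA}{\Delta^{\forall}}
\newcommand{\SE}{\Sigma^{\exists}}
\newcommand{\Dk}{\hat{\Delta}}
\newcommand{\Sd}{\check{\Sigma}}
\newcommand{\nm}[1]{\ulcorner #1\urcorner}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ax}{\mathrm{ax}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\prop}[2]{\par\medskip\noindent{\sc #1.} {\it #2}\par\medskip}
\newcommand{\dkz}{\noindent{\sc Proof. }}
\newcommand{\kraj}{\hfill$\dashv$\par\medskip}

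\begin{document}

\title{Coherence in Linear Predicate Logic\\ via the Propositional Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given of the coherence theorem of Do\v sen and Petri\'c for multiplicative classical linear first-order logic without propositional constants. One argument covers the cases without and with mix, and the only result it imports is the statement of coherence for the propositional fragment. It is also shown that the theorem fails for the axioms as printed, because an equation for renaming, which the original proof takes to be derivable, is not. The theorem is proved with that equation and its dual added, and every repair must add them.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

This paper gives a short proof of the coherence theorem of Do\v sen and Petri\'c \cite{DP09} for multiplicative classical linear first-order logic without propositional constants. The proofs of this logic are the arrows of an equationally presented category, called \QPN, or \QMPN\ when mix is present. The theorem says that arrows with the same source and target are equal if they have the same graph in the sense of Kelly and Mac Lane \cite{KML71}.

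The propositional case was settled in \cite{DP05} and \cite{DP07}. The authors of \cite{DP09} remark that they know no simple reduction to that case, and they rework the propositional proofs instead. They first treat the fragment without negation, by changing bound variables, purifying derivations, and analysing clusters of occurrences of variables. They then permute and cancel the arrows for negation in an auxiliary category, show that this category is equivalent to the original one, and revise the argument for mix. We need none of these steps, and we use no lemma of \cite{DP09}.

The proof rests on three observations. First, once the free variables of an arrow are replaced by variables foreign to it, nothing can be captured, and bound variables never have to be changed. Second, arrows can be represented by \emph{points} of one-sided sequents in such a way that every rule is a propositional operation or the inverse of one. Permutations of rules are then instances of propositional coherence. Third, two derivations with the same graph get the same witnesses when one new variable is put wherever they disagree. Their last rules then divide the conclusion into at most four derivable pieces, from which both derivations can be rebuilt.

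The statement of the theorem needs a correction. Section 2.6 of \cite{DP09} uses an equation for renaming in the negation arrows, and says that it follows from the axioms. We show in Section 1.2 that it does not, and that it is itself a counterexample to the theorem as printed. So what we prove is the theorem with this equation and its dual among the axioms. Both are consequences of coherence, so there is no other repair.

The closest later work is Hughes's Canonicity Theorem \cite{H18}, by which cut-free first-order derivations have the same unification net exactly when they differ by commutations of rules and changes of witnesses. It corresponds to our Section 3.3, and the idea of changing witnesses before commuting rules is found there, as well as in \cite{DP09}. Its proof goes through most general unifiers and the sequentialization of nets, both of which we avoid, and it is not concerned with the categorial equations. Our choice of witnesses is a rudimentary form of Plotkin's generalization \cite{P70}. Our restriction of derivations is akin to the passage to subnets in \cite{BW95} and \cite{B97}. Points are a variant of the arrows from the virtual unit of \cite{LS05} and of the linear elements of \cite{HHS} and \cite{H07}. Keeping free and bound variables apart, and the method of cut elimination, are due to Gentzen \cite{G35}. The classification of formulae is Smullyan's \cite{S68}.

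In the first part we recall the categories, correct their presentation, and deal with substitution. In the second part we introduce points. The third part contains cut elimination and the proof of coherence.

\section{The categories \QPN\ and \QMPN}

\subsection{The presentation}

We recall the definitions of \cite{DP09} (Sections 1.2, 2.1 and 3.1-2). The objects are the formulae built from atomic formulae $Px_1\ldots x_n$ with $\neg$, $\wedge$, $\vee$ and the prefixes $Q_x$, for $Q\in\{\forall,\exists\}$. The result $A^x_y$ of substituting $y$ for the free occurrences of $x$ is defined when no capture occurs. If $x_1,\ldots,x_n$ are the distinct free variables of $B$, in order of first occurrence, let
\[
E_B=\forall_{x_n}\ldots\forall_{x_1}(\neg B\vee B),\qquad
F_B=\exists_{x_n}\ldots\exists_{x_1}(B\wedge\neg B).
\]

The primitive arrow terms are the identities $\mj_A$, the associativities $\hat b^{\rightarrow}$, $\hat b^{\leftarrow}$ and symmetry $\hat c$ of $\wedge$, the corresponding $\check b^{\rightarrow}$, $\check b^{\leftarrow}$, $\check c$ of $\vee$, the terms $d\colon A\wedge(B\vee C)\vdash(A\wedge B)\vee C$, and the following, where $x$ is not free in $D$:
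\[
\begin{array}{ll}
\iota^{\forall_x}_A\colon\forall_xA\vdash A, & \iota^{\exists_x}_A\colon A\vdash\exists_xA,\\[.5ex]
\gamma^{\forall_x}_D\colon D\vdash\forall_xD, & \gamma^{\exists_x}_D\colon\exists_xD\vdash D,\\[.5ex]
\check\theta\colon\forall_x(A\vee D)\vdash\forall_xA\vee D,\qquad & \hat\theta\colon\exists_xA\wedge D\vdash\exists_x(A\wedge D),\\[.5ex]
\DA_{B,A}\colon A\vdash A\wedge E_B, & \SE_{B,A}\colon F_B\vee A\vdash A.
\end{array}
\]
In \QMPN\ there is also $m\colon A\wedge B\vdash A\vee B$. Arrow terms are closed under $\circ$, $\wedge$, $\vee$, $Q_x$ and \emph{renaming}, which takes $f\colon A\vdash B$ to $[f]^x_y\colon A^x_y\vdash B^x_y$ when this type is defined. Composing $\DA_{B,A}$ and $\SE_{B,A}$ with the $\iota$ arrows that remove the $n$ prefixes of $E_B$ and $F_B$ defines
\[
\Dk_{B,A}\colon A\vdash A\wedge(\neg B\vee B),\qquad
\Sd_{B,A}\colon(B\wedge\neg B)\vee A\vdash A.
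\]

Equality is the congruence generated by four groups of equations, each assumed when both sides are defined and have the same type.

(I) The equations of a category, the bifunctoriality of $\wedge$ and $\vee$, the naturality of the $b$, $c$, $d$ and $m$ arrows, and the coherence conditions for these arrows listed in \cite{DP05}. We use these conditions only through Propositional Coherence below.

(II) The functoriality of $\forall_x$, the equations
\[
f\circ\iota=\iota\circ\forall_xf,\qquad
\forall_xf\circ\gamma=\gamma\circ f,\qquad
\iota\circ\gamma=\mj,\qquad
\forall_x\iota\circ\gamma=\mj,
\]
the equations that make $\check\theta$ inverse to $\forall_x(\iota\vee\mj)\circ\gamma$, and the duals of all these for $\exists_x$ and $\hat\theta$.

(III) For distinct $x$, $y$, $z$ and $v$, the equations saying that $[\ ]^x_y$ commutes with $\circ$, $\wedge$, $\vee$ and $Q_z$, that it substitutes in the second index of $\DA$ and $\SE$, and that it substitutes in all indices of the other primitive terms except $\iota^{Q_x}$; and moreover
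\[
\begin{array}{ll}
(\mathit{ren}\,1)\ \ [f]^x_x=f, & (\mathit{ren}\,2)\ \ [f]^x_y=f \mbox{ if $x$ is not free in the type,}\\[.5ex]
(\mathit{ren}\,3)\ \ [[f]^z_v]^x_y=[[f]^x_y]^z_v,\quad & (\mathit{ren}\,4)\ \ [[f]^z_y]^x_y=[[f]^x_y]^z_y,\\[.5ex]
(\mathit{ren}\,5)\ \ [[f]^z_x]^x_y=[[f]^z_y]^x_y, & (\mathit{ren}\,6)\ \ [[f]^y_x]^x_y=[f]^x_y.
\end{array}
\]

(IV) The naturality of $\DA$ and $\SE$ in the second index, the equations
\begin{align*}
\hat b^{\leftarrow}\circ\DA_{B,Y\wedge X}&=\mj_Y\wedge\DA_{B,X},\tag{$b\Delta$}\\
\SE_{B,X\vee Y}\circ\check b^{\leftarrow}&=\SE_{B,X}\vee\mj_Y,\tag{$b\Sigma$}\\
d\circ\hat c\circ\DA_{B,X\vee Y}&=(\hat c\circ\DA_{B,X})\vee\mj_Y,\tag{$d\Delta$}\\
\SE_{B,Y\wedge X}\circ\check c\circ d&=\mj_Y\wedge(\SE_{B,X}\circ\check c),\tag{$d\Sigma$}
\end{align*}
the \emph{triangular} equations
\[
\Sd_{A,A}\circ d\circ\Dk_{A,A}=\mj_A,\qquad
\Sd_{A,\neg A}\circ(\hat c\vee\mj)\circ d\circ(\mj\wedge\check c)\circ\Dk_{A,\neg A}=\mj_{\neg A},
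\]
and two \emph{$\tau$-equations} $\DA_{B',A}=(\mj\wedge\tau)\circ\DA_{B,A}$ and $\SE_{B',A}=\SE_{B,A}\circ(\tau'\vee\mj)$. Here $B'$ arises from $B$ by a one-one change of free variables, and the terms $\tau$ and $\tau'$, whose primitive subterms are $\iota$, $\gamma$ or $\mj$, change the $n$ bound variables accordingly.

The \emph{graph} $Gf$ of an arrow term pairs off the occurrences of predicate letters in its type. A primitive term joins each occurrence to its evident counterpart. In particular, $\DA_{B,A}$ and $\SE_{B,A}$ join the two copies of $A$, and join $B$ to $\neg B$. The operations $\wedge$ and $\vee$ juxtapose graphs, $\circ$ follows paths, and $Q_x$ and renaming have no effect. Equal terms have the same graph, so $G$ is a functor.

The propositional categories \PN\ and \MPN\ (the latter with $m$) have $\Dk$ and $\Sd$ as primitives. Their equations are (I) and the first eight equations of (IV), written with $\Dk$ and $\Sd$. The result we import is the following (\cite{DP05}; \cite{DP07}, Chapters 2 and 6).

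\prop{Propositional Coherence}{In \PN\ and in \MPN, arrow terms of the same type with the same graph are equal.}

\noindent The equations for $\Dk$ and $\Sd$ hold in our categories: compose those of (IV) with $\iota$ arrows and use naturality. So propositional terms with the same type and graph become equal arrows when formulae are substituted for their letters. Arrows obtained from propositional terms in this way are called \emph{structural}.

\subsection{Two missing equations}

The equations (I)-(IV) are all that \cite{DP09} assumes, and they do not suffice.

\prop{Counterexample}{Let $R$ be a binary and $P$ a nullary predicate letter, and let $x$ differ from $y$. The terms $[\Dk_{Rxy,P}]^x_y$ and $\Dk_{Ryy,P}$, of type $P\vdash P\wedge(\neg Ryy\vee Ryy)$, have the same graph, but their equality does not follow from {\rm(I)-(IV)}.}

\dkz Give $\DA_{B,A}$ the weight $n$ and $\SE_{B,A}$ the weight $-n$, where $n$ is the number of distinct free variables of $B$. Give the other primitive terms weight $0$, and give a term the sum of the weights of its occurrences of primitive terms. In every equation, each schematic arrow letter occurs once on each side. A term $\DA$ or $\SE$ displayed in an equation is matched on the other side by one with the same $n$, except in the triangular equations, where the two weights cancel. So equal terms have the same weight. The two terms above have weights $2$ and $1$. \kraj

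\emph{From now on the axioms of \QPN\ and \QMPN\ include}
\begin{equation*}
[\Dk_{B,A}]^x_y=\Dk_{B^x_y,A^x_y},\qquad [\Sd_{B,A}]^x_y=\Sd_{B^x_y,A^x_y}.\tag{$\mathit{ren}\,\neg$}
\end{equation*}
The first of these is the equation asserted at the end of Section 2.6 of \cite{DP09}. In both, the two sides have the same graph. So $G$ remains a functor, and any presentation that makes $G$ faithful must yield them. We will prove that they are enough.

\prop{Coherence Theorem}{In \QPN\ and in \QMPN, arrows of the same type with the same graph are equal; that is, $G$ is faithful.}

\noindent We treat the two categories together. For \QPN, the arrows $m$ and the rule of mix are to be omitted.

\subsection{Substitution}

A formula $A$ \emph{admits} a map $\sigma$ from variables to variables when the simultaneous substitution of $\sigma x$ for each free $x$ causes no capture. The result is then written $A\sigma$.

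\prop{Substitution Lemma}{Let $f\colon A\vdash B$, and let $A$ and $B$ admit $\sigma$. There is a string of renamings, defined on $f$, whose composite agrees with $\sigma$ on the free variables of $A$ and $B$. All such strings give the same arrow $f\sigma\colon A\sigma\vdash B\sigma$.}

\dkz Let $x_1,\ldots,x_n$ be the free variables of the type. Take $u_1,\ldots,u_n$ new for the type, for the $\sigma x_i$, and for the strings to be compared. Let $f^\circ$ be obtained from $f$ by renaming $x_1,\ldots,x_n$ to $u_1,\ldots,u_n$, in this order. For an admitted $\rho$ such that no $\rho x_i$ is a $u_j$, let $f_\rho$ be obtained from $f^\circ$ by renaming $u_n,\ldots,u_1$ to $\rho x_n,\ldots,\rho x_1$. Then $f_\sigma$ is given by a string of the required kind. By $(\mathit{ren}\,6)$ and $(\mathit{ren}\,2)$, the renamings in $f_{\mathrm{id}}$ cancel in pairs, so $f_{\mathrm{id}}=f$.

It remains to show that $[f_\rho]^y_z=f_{\rho'}$, where $y$ and $z$ are not among the $u_j$, the left-hand side is defined, and $\rho'$ is $\rho$ followed by $y\mapsto z$. If $y$ is $z$, use $(\mathit{ren}\,1)$. Otherwise $(\mathit{ren}\,3)$-$(\mathit{ren}\,5)$ give
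\[
[[h]^{u_i}_w]^y_z=[[h]^y_z]^{u_i}_{w'},
\]
where $w'$ is $z$ if $w$ is $y$, and is $w$ otherwise. So $[\ ]^y_z$ moves inwards until it reaches $f^\circ$, where it vanishes by $(\mathit{ren}\,2)$. All the terms on the way are defined, since a free place of $x_i$ only ever holds $u_i$, $\rho x_i$ or $\rho'x_i$. \kraj

Hence substitutions compose, and $f\sigma$ depends only on the values of $\sigma$ on the free variables of the type. Using one string for several arrows, we see from (III) and $(\mathit{ren}\,\neg)$ that $\sigma$ commutes with $\circ$, $\wedge$ and $\vee$, and that it acts on the indices of structural arrows and on the second index of $\DA$ and $\SE$, provided the formulae involved admit $\sigma$.

Now fix an infinite set $V$ of variables whose complement is infinite. The variables outside $V$ are called \emph{parameters}, and are written $a,b,c,e$. A \emph{$V$-formula} has all its variables in $V$. A \emph{sentence} has its bound variables in $V$, and its free variables are parameters. From now on $\sigma$ and $\rho$ are maps from variables to parameters. Every formula whose bound variables are in $V$ admits such a map, and is turned by it into a sentence.

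For a sentence $Q_xA$, let $\iota_a=[\iota^{Q_x}_A]^x_a$. By renaming $x$ last, we see that whenever the bound variables of $Q_xA$ are in $V$, the arrow $(\iota^{Q_x}_A)\sigma$ is the arrow $\iota_{\sigma x}$ of the sentence $(Q_xA)\sigma$. In particular, $\iota_a\sigma=\iota_{\sigma a}$.

\prop{Adjunction Lemma}{If $a$ does not occur in the sentences $C$ and $Q_xA$, then composition with $\iota_a$ gives bijections $\Hom(C,\forall_xA)\to\Hom(C,A^x_a)$ and $\Hom(\exists_xA,C)\to\Hom(A^x_a,C)$.}

\dkz Since $x$ is not free in $C$, by (II) the map $h\mapsto\iota\circ h$ is a bijection onto $\Hom(C,A)$, with inverse $k\mapsto\forall_xk\circ\gamma$. By the Substitution Lemma, $[\ ]^x_a$ is a bijection from $\Hom(C,A)$ to $\Hom(C,A^x_a)$, with inverse $[\ ]^a_x$. Finally, $[\iota\circ h]^x_a=\iota_a\circ h$. The case of $\exists$ is dual. \kraj

\section{Points}

\subsection{Points and wirings}

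Having no unit object, we represent a proof of a sentence $C$ by a family $t$ of arrows $t_X\colon X\vdash X\wedge C$, where $X$ ranges over sentences. For $f\colon C\vdash D$, let $f\cdot t$ be the family of the arrows $(\mj_X\wedge f)\circ t_X$. For a $V$-formula $B$, let $\delta^B$ be the family of the arrows $\DA_{B,X}$. A \emph{point} of $C$ is a family of the form $k\cdot\delta^B$, for some $V$-formula $B$ and some $k\colon E_B\vdash C$. Note that $E_B$ is a sentence without parameters.

Every point satisfies
\begin{equation}
(f\wedge\mj)\circ t_X=t_Y\circ f,\qquad
\mj_Y\wedge t_X=\hat b^{\leftarrow}\circ t_{Y\wedge X},\qquad
\mj_Y\vee t_X=d^R\circ t_{Y\vee X},\label{pt}
\end{equation}
where $f\colon X\vdash Y$, and $d^R\colon(Y\vee X)\wedge C\vdash Y\vee(X\wedge C)$ is $d$ conjugated by symmetries. For $\delta^B$ these are naturality, $(b\Delta)$ and the conjugate of $(d\Delta)$. They pass to $k\cdot\delta^B$ by naturality.

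For points $t$ of $C$ and $s$ of $D$, let $t\otimes s$ be the point $s_C\cdot t$ of $C\wedge D$. We have
\begin{equation}
\begin{array}{c}
(f\cdot t)\otimes(g\cdot s)=(f\wedge g)\cdot(t\otimes s),\\[.5ex]
(t\otimes s)\otimes r=\hat b^{\rightarrow}\cdot(t\otimes(s\otimes r)),\qquad
t\otimes s=\hat c\cdot(s\otimes t).
\end{array}\label{tens}
\end{equation}
The first two equations are immediate from the first two of (\ref{pt}). For the third, (\ref{pt}) gives
\[
\begin{array}{c}
(t\otimes s)_X=\hat b^{\leftarrow}\circ(t_X\wedge\mj_D)\circ s_X,\qquad
(s\otimes t)_X=\hat b^{\leftarrow}\circ t_{X\wedge D}\circ s_X,\\[.5ex]
t_X\wedge\mj_D=\hat c\circ\hat b^{\leftarrow}\circ(\hat c\wedge\mj)\circ t_{X\wedge D}.
\end{array}
\]
So $(t\otimes s)_X$ is $(s\otimes t)_X$ followed by a structural arrow, which is $\mj_X\wedge\hat c$ by Propositional Coherence.

For $t=k\cdot\delta^B$, let $t\sigma=(k\sigma)\cdot\delta^B$, so that $(t\sigma)_{X\sigma}=t_X\sigma$. This does not depend on the choice of $k$ and $B$. Indeed, every sentence $Y$ is $X\rho$ for some sentence $X$ and some $\rho$ that agrees with $\sigma$ on the parameters of $C$, and then $(t\sigma)_Y=t_X\rho$. Substitution commutes with $\cdot$ and $\otimes$. We write $[t]^a_b$ for $t\sigma$ when $\sigma$ sends $a$ to $b$ and fixes the other parameters.

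For a sentence $C$, the family $\ax_C$ of the arrows $\Dk_{C,X}$ is a point of $\neg C\vee C$. To see this, write $C$ as $B\sigma$, where $B$ is a $V$-formula and $\sigma$ fixes the parameters. By $(\mathit{ren}\,\neg)$ we have $\Dk_{C,X}=\Dk_{B,X}\sigma$, and hence
\begin{equation}
\ax_{B\sigma}=(j\sigma)\cdot\delta^B,\label{ax}
\end{equation}
where $j\colon E_B\vdash\neg B\vee B$ is the composite of $\iota$ arrows. We also have $\ax_C\,\sigma=\ax_{C\sigma}$.

A \emph{wiring} is an expression built with $\otimes$ and the action of propositional arrow terms from constants $\ax_B$ and variables $t_1,\ldots,t_n$, where $n\geq0$ and each variable occurs exactly once. Here $t_i$ stands for a point of a propositional formula $H_i$, and the whole expression for a point of a propositional formula $C$. Composing graphs, with $\ax_B$ joining $\neg B$ to $B$, we obtain the \emph{graph} of the wiring, which pairs off the occurrences of letters in $H_1,\ldots,H_n,C$. When sentences are put for the letters and points for the variables, the wiring takes a point as its value.

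\prop{Wiring Lemma}{Wirings with the same $H_1,\ldots,H_n,C$ and the same graph take the same values.}

\dkz The equations (\ref{tens}) bring a wiring, without changing its graph, to the form $k\cdot(t_1\otimes\ldots\otimes t_n\otimes\ax_{B_1}\otimes\ldots\otimes\ax_{B_l})$, bracketed to the left. If $n\geq1$, the constants are absorbed into $k$, because $t\otimes\ax_B=\Dk\cdot t$. If $n=0$, the component at $X$ is an instance of a propositional term $p\vdash p\wedge C$, with $p$ a new letter. In both cases apply Propositional Coherence. \kraj

When we say that an equation holds \emph{by wiring}, we apply this lemma, treating the given points as variables and the formulae that are not taken apart as letters.

\subsection{Sequents and names}

A \emph{sequent} is a nonempty finite list of sentences. We use $\Gamma$ and $\Theta$ for lists, which may be empty when they are only parts of sequents. Let $\Pt(\Gamma)$ be the set of points of the disjunction of $\Gamma$. Different orders and bracketings are identified through $\check b$ and $\check c$, which is unambiguous by wiring. Different occurrences of a sentence are always kept distinct.

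The sentences $A\vee B$, $\neg(A\wedge B)$ and $\neg\neg A$ are \emph{disjunctive}, and their \emph{components} are respectively $A,B$, then $\neg A,\neg B$, and $A$ alone. The sentences $A\wedge B$ and $\neg(A\vee B)$ are \emph{conjunctive}, with components $A,B$ and $\neg A,\neg B$. For $D$ disjunctive with list of components $D^*$, and $C$ conjunctive with components $C'$ and $C''$, we have the following wirings, with the evident graphs:
\[
\begin{array}{l}
\dis\colon\Pt(\Gamma,D^*)\to\Pt(\Gamma,D),\\[.3ex]
\con\colon\Pt(\Gamma,C')\times\Pt(\Theta,C'')\to\Pt(\Gamma,\Theta,C),\\[.3ex]
\cut\colon\Pt(\Gamma,A)\times\Pt(\Theta,\neg A)\to\Pt(\Gamma,\Theta),\quad\mbox{if $\Gamma,\Theta$ is not empty},\\[.3ex]
\mix\colon\Pt(\Gamma)\times\Pt(\Theta)\to\Pt(\Gamma,\Theta).
\end{array}
\]
They act on $t$, or on $t\otimes s$, by arrows made of $b$, $c$ and $d$ arrows, together with the De Morgan and double negation isomorphisms of \PN\ (\cite{DP07}, Section 2.6) for $\dis$ and $\con$, with $\Sd$ for $\cut$, and with $m$ for $\mix$. These arrows are natural in the \emph{side formulae} $\Gamma$ and $\Theta$, and also in $A$ and $B$ when the formula introduced is $A\wedge B$ or $A\vee B$. The operation $\dis$ is a bijection. We write the arguments of $\cut$ in either order.

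The \emph{name} of an arrow $f\colon A\vdash B$ between sentences is
\[
\nm{f}=(\mj_{\neg A}\vee f)\cdot\ax_A\in\Pt(\neg A,B).
\]

\prop{Name Lemma}{The map $f\mapsto\nm f$ is a bijection from $\Hom(A,B)$ to $\Pt(\neg A,B)$. For $t\in\Pt(\Gamma,A)$, the point $\cut(t,\nm f)$ is $(\mj\vee f)\cdot t$, or $f\cdot t$ if $\Gamma$ is empty. Moreover, for every point $t$,
\[
\begin{array}{ll}
\nm{g\circ f}=\cut(\nm f,\nm g), & \nm{f\wedge g}=\dis\,\con(\nm f,\nm g),\\[.5ex]
\nm{t_A}=\con(\ax_A,t),\qquad & \nm{f\vee g}=\dis\,\con(\nm f,\nm g),
\end{array}
\]
where $\dis$ and $\con$ introduce the formulae required by the type.}

\dkz By (\ref{pt}) we have $\nm{t_A}=d^R\cdot(\ax_A\otimes t)$, which is $\con(\ax_A,t)$ by wiring. Let $\mathit{ev}=\Sd_{A,B}\circ d\colon A\wedge(\neg A\vee B)\vdash B$. Naturality and the first triangular equation give $\mathit{ev}\circ\nm f_A=f$. Conversely, for $t\in\Pt(\neg A,B)$ we have $\nm{\mathit{ev}\circ t_A}=(\mj\vee\mathit{ev})\cdot\nm{t_A}$, which is $t$ by wiring. So naming is a bijection.

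When $f$ and $g$ are identities, the equations for $\cut(t,\nm f)$, $\nm{f\wedge g}$ and $\nm{f\vee g}$ hold by wiring. They follow in general by the naturality of $\cut$, $\con$ and $\dis$. The equation for $\nm{g\circ f}$ is a case of the first of them. \kraj

\subsection{Quantifiers}

A sentence $U$ of the form $\forall_xA$ or $\neg\exists_xA$ is \emph{universal}. Its \emph{opposite} $\bar U$, which is $\neg\forall_xA$ or $\exists_xA$ respectively, is \emph{existential}. The \emph{instances} $U(a)$ and $\bar U(a)$ are obtained by deleting the prefix $Q_x$ and putting $a$ for $x$, so one of them is the negation of the other. In both cases
\[
i_a=\nm{\iota_a}\in\Pt(\bar U,U(a)).
\]
Cutting with $i_a$, on its one or its other member, gives the operations
\[
\el_a\colon\Pt(\Gamma,U)\to\Pt(\Gamma,U(a)),\qquad
\ex_a\colon\Pt(\Gamma,\bar U(a))\to\Pt(\Gamma,\bar U).
\]
These are wirings in their argument and in $i_a$. Since $i_a\sigma=i_{\sigma a}$, we have $(\el_at)\sigma=\el_{\sigma a}(t\sigma)$, and likewise for $\ex_a$.

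\prop{Invertibility Lemma}{If $a$ does not occur in $\Gamma,U$, then $\el_a$ is a bijection.}

\dkz Suppose first that $\Gamma$ is not empty, and let $D$ be its disjunction. If $U$ is $\neg\exists_xA$, then by the Name Lemma $\el_a$ is precomposition with $\iota_a$ on $\Hom(\exists_xA,D)$. If $U$ is $\forall_xA$, we replace $D$ by $\neg\neg D$ with the bijection $\dis$, which commutes with $\el_a$ by wiring. Then $\el_a$ is postcomposition with $\iota_a$ on $\Hom(\neg D,\forall_xA)$. The Adjunction Lemma settles both cases.

Now let $\Gamma$ be empty, and write $W$ for $U(a)$. A point $s=k\cdot\delta^B$ of $W$ is $\cut(\delta^B,\nm k)$. By the first case, $\nm k=\el_as'$ for some $s'\in\Pt(\neg E_B,U)$, and then $s=\el_a\cut(\delta^B,s')$ by wiring. So $\el_a$ is onto.

To show that it is one-one, write in the same way $\ax_W=\cut(\delta,r)$, where $\delta\in\Pt(E)$, $r\in\Pt(\neg E,\neg W,W)$, and $E$ has no parameters. By the first case there is $r'\in\Pt(\neg E,\bar U,U)$ with $\el_ar'=\cut(i_a,r)$, the cut being between $W$ in $i_a$ and $\neg W$ in $r$. By wiring,
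\[
\el_a\cut(\delta,r')=\cut(i_a,\ax_W)=i_a=\el_a\,\ax_{Q_xA},
\]
so $\cut(\delta,r')=\ax_{Q_xA}$, again by the first case. Hence, by wiring, every $t\in\Pt(U)$ satisfies
\[
t=\cut(\delta,\cut(t,r')),\qquad \el_a\cut(t,r')=\cut(\el_at,r).
\]
Since $\cut(t,r')\in\Pt(\neg E,U)$, the first case shows that $\el_at$ determines $\cut(t,r')$, and therefore $t$. \kraj

Let $\all_a$ be the inverse of $\el_a$; it is defined only when $a$ does not occur in $\Gamma,U$. We have
\begin{gather}
\el_b\,\all_at=[t]^a_b,\label{beta}\\
(\all_at)\sigma=\all_b(t\sigma'),\label{allsub}\\
\cut(\all_at,s)=\all_a\cut(t,s).\label{allcut}
\end{gather}
In (\ref{allsub}), $b$ is new, and $\sigma'$ is like $\sigma$ except that $\sigma'a=b$. In (\ref{allcut}), the cut formula is a side formula of $\all_a$, and $a$ does not occur in the sequent of $s$. The first two equations are obtained by substituting in $\el_a\all_at=t$. For the third, $\el_a$ takes both sides to $\cut(t,s)$ by wiring.

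\section{Coherence of \QPN\ and \QMPN}

\subsection{Cut elimination}

\emph{Derivations} are built from the axioms $\neg A,A$, for $A$ an atomic sentence, by the rules
\[
\frac{\Gamma,D^*}{\Gamma,D}\,(\dis)\qquad
\frac{\Gamma,C'\quad\ \Theta,C''}{\Gamma,\Theta,C}\,(\con)\qquad
\frac{\Gamma\quad\ \Theta}{\Gamma,\Theta}\,(\mix)
\]
\[
\frac{\Gamma,U(a)}{\Gamma,U}\,(\all_a)\qquad
\frac{\Gamma,\bar U(a)}{\Gamma,\bar U}\,(\ex_a)
\]
where in $(\all_a)$ the \emph{eigenvariable} $a$ does not occur in the conclusion. The formula that a rule introduces is its \emph{principal} formula. The \emph{value} of a derivation is computed from the points $\ax_A$ by the operations that name the rules. A point is \emph{derivable} when it is the value of a derivation.

The graph of a component $t_X$ of a point of $C$ is the identity on $X$, together with a pairing of the occurrences of predicate letters in $C$ that does not depend on $X$. We call this pairing the \emph{graph} of $t$. It is unaffected by substitution, and also by $\el_a$, $\all_a$ and $\ex_a$, because $G\iota_a$ is an identity. So the graph of the value of a derivation consists of its \emph{links}, the pairs of occurrences that stem from one axiom. The graph of $\nm f$ is $Gf$.

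\prop{Cut-Elimination Lemma}{{\rm(a)} If $t$ is derivable, so is $t\sigma$, by a derivation of the same height.\\
{\rm(b)} The points $\ax_A$ and $i_a$ are derivable.\\
{\rm(c)} If $t\in\Pt(\Gamma,A)$ and $s\in\Pt(\Theta,\neg A)$ are derivable, then $\Gamma,\Theta$ is not empty and $\cut(t,s)$ is derivable.\\
{\rm(d)} The operations $\dis^{-1}$ and $\el_a$ preserve derivability.}

\dkz (a) Use induction on the derivation, with (\ref{allsub}) for the rule $(\all_a)$.

(b) Use induction on $A$. By wiring, $\ax_{\neg B}=\dis\,\ax_B$, and $\ax_{B\wedge C}$ and $\ax_{B\vee C}$ are of the form $\dis\,\con(\ax_B,\ax_C)$. Also by wiring, $\el_a\,\ax_{Q_xB}=i_a=\ex_a\,\ax_{B^x_a}$. For $a$ new, this gives $\ax_{Q_xB}=\all_a\ex_a\,\ax_{B^x_a}$.

(c) If we ignore quantifiers and make all atomic sentences true, then every derivable sequent has a classically true member. So $\Gamma,\Theta$ is not empty. We proceed by induction on the number of connectives and prefixes in $A$, and within it on the sum of the heights of the two derivations.

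Suppose one derivation ends with a rule that has the cut formula as a side formula. Then the cut commutes with that rule, and the induction hypothesis applies. For $(\all_a)$ the commutation is (\ref{allcut}), after the eigenvariable is made new by (\ref{allsub}) and (a). For the other rules it holds by wiring.

Otherwise, if $s$ comes from an axiom, then $A$ is atomic and $\cut(t,s)=t$. If $A$ is $\neg B$, then $s=\dis\,s'$, and $\cut(t,s)=\cut(s',t)$ is a cut on $B$. In the remaining cases both cut formulae are principal. Up to the order of the arguments, wiring and (\ref{beta}) give
\[
\begin{array}{l}
\cut(\con(t_1,t_2),\dis\,s')=\cut(t_1,\cut(t_2,s')),\\[.5ex]
\cut(\all_at',\ex_bs')=\cut(\el_b\,\all_at',s')=\cut([t']^a_b,s'),
\end{array}
\]
and the new cuts are on smaller formulae.

(d) The operation $\el_a$ is a cut with $i_a$. By wiring, $\dis^{-1}$ is a cut with $\con(\ax_A,\ax_B)$, or with $\ax_A$ in the case of $\neg\neg A$. \kraj

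\subsection{Derivability of arrows}

Call an arrow between sentences \emph{derivable} when its name is derivable. By the Name Lemma and the Cut-Elimination Lemma, derivable arrows include the $\iota_a$ and are closed under $\circ$, $\wedge$ and $\vee$. For the same reason, if $f$ and $t$ are derivable, so are $f\cdot t$ and $t_X$.

Structural arrows between sentences are derivable too. Indeed, by wiring, the name of each $b$, $c$, $d$ or $m$ arrow is obtained from points $\ax_A$ by $\con$, $\dis$ and $\mix$, as in its usual sequent derivation, and
\[
\nm{\Dk_{B,A}}=\con(\ax_A,\dis\,\ax_B),\qquad
\nm{\Sd_{B,A}}=\con(\dis\,\dis\,\ax_B,\ax_A).
\]

\prop{Derivability Lemma}{If all the variables in the arrow term $f$ are in $V$, then $f\sigma$ is derivable for every $\sigma$.}

\dkz We use induction on $f$. The remarks above cover $\circ$, $\wedge$, $\vee$, the primitive terms $\mj$, $b$, $c$, $d$, $m$, and the terms $\iota^{Q_x}$. For renaming, $([g]^x_y)\sigma=g\sigma'$, where $\sigma'$ is $x\mapsto y$ followed by $\sigma$.

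Let $f$ be $\forall_xg$, $\gamma^{\forall_x}$ or $\check\theta$. By (II) we have respectively
\[
\iota\circ f=g\circ\iota,\qquad \iota\circ f=\mj,\qquad (\iota\vee\mj)\circ f=\iota;
\]
the last holds because $\iota\circ\forall_x(\iota\vee\mj)\circ\gamma=\iota\vee\mj$. Apply to these equations the map $\sigma'$ that is like $\sigma$ except that it sends $x$ to a new parameter $a$. Since $x$ is not free in the type of $f$, we have $f\sigma'=f\sigma$. So $\iota_a\circ f\sigma$, or $(\iota_a\vee\mj)\circ f\sigma$, is derivable. By the Name Lemma and wiring, the name of this arrow is $\el_a\nm{f\sigma}$, or $\dis\,\el_a\,\dis^{-1}\nm{f\sigma}$. Applying $\all_a$, or $\dis\,\all_a\,\dis^{-1}$, we find that $\nm{f\sigma}$ is derivable. The terms $\exists_xg$, $\gamma^{\exists_x}$ and $\hat\theta$ are treated in the same way, with $f\circ\iota=\iota\circ g$, $f\circ\iota=\mj$ and $f\circ(\iota\wedge\mj)=\iota$.

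For the last two cases, let $\rho$ fix the parameters and send the free variables $x_1,\ldots,x_n$ of $B$ to distinct parameters $a_1,\ldots,a_n$. If $f$ is $\DA_{B,A}$, then $f\sigma$ is a component of $\delta^B$. By (\ref{ax}) and the Name Lemma, $\el_{a_1}\ldots\el_{a_n}\delta^B=\ax_{B\rho}$. So $\delta^B=\all_{a_n}\ldots\all_{a_1}\ax_{B\rho}$ is derivable.

If $f$ is $\SE_{B,A}$, write $F$ for $F_B$ and $\varepsilon_X$ for $\SE_{B,X}$, so that $f\sigma=\varepsilon_{A\sigma}$. Reading $\ax_F$ as a point of $F\vee\neg F$, let $u=\varepsilon_{\neg F}\cdot\ax_F\in\Pt(\neg F)$. Let $\kappa\colon(F\vee X)\wedge\neg F\vdash X$ be the structural arrow of $\cut$. By $(d\Sigma)$ and the naturality of $\varepsilon$,
\[
\kappa\circ u_{F\vee X}=\kappa\circ(\mj\wedge\varepsilon_{\neg F})\circ(\ax_F)_{F\vee X}=\varepsilon_X\circ k,
\]
where $k\colon F\vee X\vdash F\vee X$ is structural and has the identity graph. Hence $\varepsilon_X=\kappa\circ u_{F\vee X}$, and it is enough to derive $u$. The same equation shows that $\cut(t,u)=\varepsilon_X\cdot t$ for $t\in\Pt(F,X)$. Let $F'$ be $(B\wedge\neg B)\rho$, and let $j\colon F'\vdash F$ be the composite of the arrows $\iota_{a_i}$. By the Name Lemma, wiring and $(\mathit{ren}\,\neg)$,
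\[
\el_{a_1}\ldots\el_{a_n}u=\cut(\nm j,u)=(\varepsilon_{\neg F'}\circ(j\vee\mj))\cdot\ax_{F'}=\Sd_{B\rho,\neg F'}\cdot\ax_{F'}.
\]
This point is derivable, and applying $\all_{a_1},\ldots,\all_{a_n}$ we derive $u$. \kraj

\subsection{Uniqueness}

\prop{Uniqueness Lemma}{Derivable points of the same sequent with the same graph are equal.}

\dkz We use induction on the size of the sequent $\Gamma$. Binary connectives count twice, and predicate letters, negations and prefixes once, so that premises are smaller than conclusions.

If $\Gamma$ has a disjunctive or universal member, apply $\dis^{-1}$, or $\el_a$ with $a$ new. This map is one-one, preserves derivability and graphs, and leads to a smaller sequent, so we are done. If $\Gamma$ is an axiom, it has no other derivation. It remains to compare derivations $\pi_1$ and $\pi_2$ of $\Gamma$ with the same links whose last rules $R_1$ and $R_2$ are among $(\con)$, $(\ex)$ and $(\mix)$. By the induction hypothesis:
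\begin{itemize}
\item[$(*)$] the value of a derivation of $\Gamma$ is determined by its links and its last rule, taken with its premises and its parameter.
\end{itemize}

\emph{Common parameters.} Every occurrence $q$ of a prefix in $\Gamma$ is introduced in $\pi_i$ by exactly one rule, which has a parameter $w_i(q)$. Whether this rule is $(\all)$ or $(\ex)$ depends only on the position of $q$ in $\Gamma$. By renaming eigenvariables from the top down, we may assume that in the first case $w_1(q)=w_2(q)=e_q$, where $e_q$ occurs in $\pi_i$ only above the rule for $q$. By $(*)$, this does not change the values.

Take one new parameter $c$. Let $w(q)$ be $w_1(q)$ if $w_1(q)=w_2(q)$, and $c$ otherwise. Let $\pi_i'$ be obtained from $\pi_i$ by using $w$ instead of $w_i$ and recomputing the sequents upwards from $\Gamma$. Each argument place of a predicate letter in $\Gamma$ carries a parameter in the axiom from which it stems. In $\pi_i'$ it carries the same parameter as in $\pi_1$ and $\pi_2$ if these agree, and $c$ if they do not. Corresponding places of linked occurrences carry equal parameters in $\pi_1$ and also in $\pi_2$, so they do in $\pi_i'$. Thus axioms remain axioms. The conditions on eigenvariables still hold, since only $c$ has been introduced. So $\pi_i'$ is a derivation.

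By $(*)$, it has the same value as $\pi_i$, unless $R_i$ is a rule $(\ex_a)$ that has become $(\ex_c)$. In that case let $t$ and $t'$ be the values of the old and the new premise. Then $[t']^c_a$ is derivable and has the same sequent and graph as $t$, so it equals $t$ by the induction hypothesis. Since $c$ does not occur in $\Gamma$,
\[
\ex_c\,t'=[\ex_c\,t']^c_a=\ex_a[t']^c_a=\ex_a\,t.
\]
We may therefore assume that $w_1=w_2=w$.

\emph{Common premises.} Let $M_i$ be the principal formula of $R_i$; for $(\mix)$ there is none, and $M_1$ and $M_2$ may be the same occurrence. If $M_i$ is existential, count its instance given by $w$ as its only component. Let $\Gamma^*$ be $\Gamma$ with $M_1$ and $M_2$ replaced by their components. Each member of $\Gamma^*$ lies in one premise of $R_1$ and in one premise of $R_2$, either as a member or inside $M_1$ or $M_2$. This partitions $\Gamma^*$ into at most four nonempty \emph{cells}. No link leaves a premise, so no link leaves a cell.

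Every cell $K$ has a derivation with the inherited links, if we allow $(\mix)$ for the moment. To obtain it, replace $M_1$ and $M_2$ by their components throughout $\pi_1$, and then delete every formula that does not lie within a member of $K$. An axiom is kept or deleted as a whole. A rule whose principal formula lies within a member of $K$ remains an instance of that rule. Any other rule becomes an instance of $(\mix)$ or a repetition, or has an empty conclusion; we drop the last two kinds. The conditions on eigenvariables still hold. For the only new formulae are the components of $M_1$ and $M_2$, and these contain no $e_q$, because they occur in premises of $R_1$ or $R_2$.

Fix a derivation of each cell, and consider a premise $S$ of $R_1$. If $M_2$ is a member of $S$, then $S$ follows from its cells by one rule with principal formula $M_2$. Namely, if $R_2$ is $(\ex)$ then $S$ has just one cell, and if $R_2$ is $(\con)$ then the components of $M_2$ lie in the two cells of $S$. Otherwise $S$ is a cell, or follows from two cells by $(\mix)$. Ending with $R_1$, we obtain a derivation $\pi_1''$ of $\Gamma$ with the same links as $\pi_1$. Symmetrically, we obtain $\pi_2''$, which ends with $R_2$, from the same derivations of the cells.

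All derivations of $\Gamma$ use $(\mix)$ equally often. Indeed, $\Gamma$ determines the number of axioms, hence the number of rules with two premises, and it also determines the number of rules $(\con)$. So in the case of \QPN\ the derivations $\pi_i''$ do not use $(\mix)$ after all.

By $(*)$, $\pi_i''$ has the same value as $\pi_i$. The values of $\pi_1''$ and $\pi_2''$ are given by two wirings in the same points: the values of the cells, and the points $i_a$ for the existential formulae among $M_1$ and $M_2$. These wirings have the same graph, since both lead every member of a cell to its place in $\Gamma$, through the appropriate $i_a$ if it is the instance of an existential $M_i$. By the Wiring Lemma the values are equal. \kraj

\subsection{Proof of the Coherence Theorem}

Let $f,g\colon A\vdash B$ be arrow terms with $Gf=Gg$. Choose $V$ so that it contains all their variables, and let $\sigma$ send the free variables of $A$ and $B$ to distinct parameters. The points $\nm{f\sigma}$ and $\nm{g\sigma}$ have the same graph, and they are derivable by the Derivability Lemma. By the Uniqueness Lemma they are equal, so $f\sigma=g\sigma$ by the Name Lemma. Renaming the parameters back, we obtain $f=g$ by the Substitution Lemma. \kraj

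\section{Concluding remarks}

The $\tau$-equations were not used in the proof. Since their two sides have the same graph, they follow from the other axioms together with $(\mathit{ren}\,\neg)$. The presentation of \cite{DP09} is therefore corrected by putting the two equations $(\mathit{ren}\,\neg)$ in their place. The $\tau$-equations concern only one-one changes of free variables, and what was missing is the case where two variables are identified.

On the way to its main theorem, \cite{DP09} also proves coherence for the categories without negation. Our argument bypasses these intermediate results and does not reprove them, and the counterexample of Section 1.2 does not affect them.

\end{document}
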